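\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Extremal functions by truncation]{A truncation proof of the existence of extremal functions for discrete Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the discrete Sobolev inequality
\[
\|u\|_{\ell^q}\le C_{p,q}\|u\|_{D^{1,p}},\quad \forall u\in D^{1,p}(\Z^N),
\]
with $N\ge3$, $1\le p<N$ and $q>\frac{Np}{N-p}$. Hua and Li showed that minimizing sequences for its best constant are precompact up to translations. We give a short proof of their theorem by truncating on one connected component of a superlevel set. The proof uses no weak or pointwise limit, Br\'ezis-Lieb lemma, Concentration-Compactness principle or rearrangement. It also yields an explicit localization estimate, and it applies to Cayley graphs.
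\end{abstract}

\maketitle

\section{Introduction}

In $\mathbb{R}^N$, the extremal functions of the Sobolev inequality $\|u\|_{L^{p^*}}\le C\|\nabla u\|_{L^p}$, where $1<p<N$ and $p^*=\frac{Np}{N-p}$, were found by Aubin \cite{A} and Talenti \cite{T}. There are two general methods for proving that such functions exist. Lieb \cite{L1} combined rearrangement with the Br\'ezis-Lieb lemma \cite{BL}, and Lions \cite{Li1,Li2} developed the Concentration-Compactness principle. In both, one first extracts a limit of a minimizing sequence in a weak sense, and then shows that no mass has been lost.

On the lattice graph $\Z^N$ the Sobolev inequality holds for every $q\ge p^*$. Its best constant is determined by
\begin{equation}\label{eq:S}
S:=\inf\left\{\|u\|_{D^{1,p}}^p:\ u\in D^{1,p}(\Z^N),\ \|u\|_q=1\right\}>0,
\end{equation}
with the notation of Section 2. We call $\{u_n\}\subset D^{1,p}(\Z^N)$ a minimizing sequence if
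\begin{equation}\label{eq:min}
\|u_n\|_q=1,\qquad \|u_n\|_{D^{1,p}}^p\longrightarrow S.
\end{equation}
Hua and Li \cite{HL} proved that in the supercritical case $q>p^*$ such sequences are precompact up to translations. They gave two proofs, one by a discrete Concentration-Compactness principle and a shorter one by Lieb's technique. Each applies the Br\'ezis-Lieb lemma both on the vertices and on the edges. Hua, Li and M\"unch \cite{HLM} carried these methods over to second-order inequalities. Hajaiej, Han and Hua \cite{HHH} recovered the existence of a minimizer from their discrete Schwarz rearrangement. In the critical case, which is not considered here, He and Ji \cite{HJ} recently showed that $S$ is attained for $p=2$.

Our purpose is to give a simpler proof of the main theorem of \cite{HL}.

\begin{thm}[Hua-Li]\label{thm:main}
Let $N\ge3$, $1\le p<N$ and $q>p^*$. For every sequence $\{u_n\}$ as in \eqref{eq:min} there are points $i_n\in\Z^N$ such that $v_n:=u_n(\cdot+i_n)$ has a subsequence converging in the norm of $D^{1,p}(\Z^N)$. The limit attains the infimum \eqref{eq:S}.
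\end{thm}

\begin{rem*}
(1) The only result quoted in the proof is the Sobolev inequality itself. The case $p=1$ needs no separate treatment.

(2) The proof bounds the distance from an almost minimizer to the functions supported in a given ball, see \eqref{eq:rate}.
\end{rem*}

The same argument gives the version for groups, \cite[Theorem 2]{HL}.

\begin{thm}[Hua-Li]\label{thm:cayley}
Let $\Gamma$ be a Cayley graph of a finitely generated group whose balls satisfy $|B_R|\ge CR^D$ for all $R\ge1$, where $C>0$ and $D\ge3$. If $1\le p<D$ and $q>\frac{Dp}{D-p}$, then Theorem \ref{thm:main} holds on $\Gamma$, with translates $v_n(g):=u_n(g_ng)$, $g_n\in\Gamma$.
\end{thm}

For completeness we also treat the discrete Hardy-Littlewood-Sobolev (HLS) inequality. Put $k(x)=|x|^{-\lambda}$ for $x\in\Z^N\setminus\{0\}$, $k(0)=0$, and
\[
K:=\sup_{\|f\|_r=1}\|k*f\|_t .
\]
The next statement is \cite[Theorem 3]{HL}. The existence of a maximizing pair is due to Huang, Li and Yin \cite{HLY}.

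\begin{thm}[Hua-Li]\label{thm:hls}
Let $r,s,t>1$, $0<\lambda<N$, $\frac1s+\frac1t=1$ and $\frac1r+\frac\lambda N>1+\frac1t$. If $\|f_n\|_r=1$ and $\|k*f_n\|_t\to K$, then suitable translates of the $f_n$ converge in $\ell^r(\Z^N)$, along a subsequence, to a maximizer $f$ for $K$. Moreover, there is $g$ with $\|g\|_s=1$ such that $(f,g)$ maximizes $\sum_{x\ne y}f(x)g(y)|x-y|^{-\lambda}$ under the constraints $\|f\|_r=\|g\|_s=1$.
\end{thm}

The idea for Theorem \ref{thm:main} is to split a single function rather than a sequence. Move the maximum of $|u|$ to the origin, and let $w$ be the part of $|u|$ above a level $\varepsilon$, with the sign of $u$, on the component of $\{|u|>\varepsilon\}$ containing the origin. Along every edge the increments of $w$ and $u-w$ have the same sign, so the splitting costs no energy. Applying the definition of $S$ to both pieces shows that $u-w$ is small in $D^{1,p}$ when $u$ is almost minimizing. The component has a bounded number of vertices and is connected, so it lies in a fixed ball. Thus a minimizing sequence stays close in norm to a finite-dimensional space, and strong convergence follows at once. In particular, one does not have to check that a pointwise limit lies in the completion $D^{1,p}$, or to upgrade the mode of convergence.

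Several ingredients are borrowed. The lower bound for $\|u_n\|_\infty$ is the one in \cite[Section 4]{HL}, which was inspired by \cite{HLY}. The gain from $q>p$ is the strict subadditivity used in \cite{L1,Li1}. The superadditivity of the energy under truncation is classical, see \cite{BCLS}, and Lieb \cite{L2} used truncation at a small level to find nonzero weak limits of translates. What we add is the restriction of the truncation to one component, and the resulting norm estimate, Lemma \ref{lem:key}. Our proof of Theorem \ref{thm:hls} is a lattice version of the tightness argument of Kalachev and Sadov \cite[Section 3]{KS}, and we claim no novelty for its method.

Section 2 fixes the notation. Section 3 contains the truncation estimate, from which Theorems \ref{thm:main} and \ref{thm:cayley} are deduced in Section 4. Section 5, on the HLS inequality, is independent of Sections 3 and 4.

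\section{Preliminary}

Vertices $x,y\in\Z^N$ are neighbours, written $x\sim y$, if $\sum_i|x_i-y_i|=1$. We write $B_R$ for the closed ball of radius $R$ about $0$ in the graph distance, $|\Omega|$ for the cardinality of a set $\Omega$, and $\one_\Omega$ for its indicator function. All functions are real-valued, and $\|\cdot\|_q$ is the $\ell^q$ norm. The finite-dimensional space of functions vanishing outside $B_R$ is denoted by $X_R$.

Set $\nabla_{xy}u=u(y)-u(x)$ and
\[
\E(u):=\|u\|_{D^{1,p}}^p:=\sum_{x}\sum_{y\sim x}|\nabla_{xy}u|^p .
\]
The space $D^{1,p}(\Z^N)$ is the completion of the finitely supported functions in this norm. For $N\ge3$ and $1\le p<N$, the discrete Sobolev inequality \cite[Theorem 3.6]{HM} states that
\begin{equation}\label{eq:sob}
\|u\|_{p^*}\le C_p\|u\|_{D^{1,p}},\quad\forall u\in D^{1,p}(\Z^N).
\end{equation}
So $D^{1,p}(\Z^N)$ is a Banach space of functions, continuously embedded in $\ell^q$ for all $q\ge p^*$. By homogeneity, \eqref{eq:S} gives
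\begin{equation}\label{eq:best}
S\|u\|_q^p\le\E(u),\quad\forall u\in D^{1,p}(\Z^N).
\end{equation}

Compactness will come from the following standard observation.

\begin{fact*}
A bounded sequence $\{v_n\}$ in a Banach space has a convergent subsequence if, for each $\delta>0$, there is a finite-dimensional subspace $X$ with $\varlimsup_{n}\dist(v_n,X)<\delta$.
\end{fact*}

Indeed, all but finitely many $v_n$ lie within $\delta$ of a bounded subset of $X$. Hence finitely many balls of radius $2\delta$ cover the sequence, which is therefore totally bounded.

\section{Truncation on a connected component}

The following lemma is the main step. Here $p$ and $q$ are as in Theorem \ref{thm:main}.

\begin{lem}\label{lem:key}
Let $u\in D^{1,p}(\Z^N)$ with $\|u\|_q=1$, and let $0<\varepsilon<c\le|u(0)|$. Denote by $\Omega$ the connected component of the finite set $\{|u|>\varepsilon\}$ that contains $0$, and put
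\[
w:=(u-\varepsilon\sign u)\one_\Omega,\qquad \theta:=(1-c^q)^{1-p/q}<1 .
\]
Then
\begin{equation}\label{eq:key}
(1-\theta)\,\E(u-w)\le\E(u)-S+pS\,\varepsilon|\Omega|^{1/q}.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau(s)=\max\{-\varepsilon,\min\{s,\varepsilon\}\}$. Both $\tau(s)$ and $s-\tau(s)$ are nondecreasing in $s$. We have $w=u-\tau(u)$ on $\Omega$. This also holds at the neighbours of $\Omega$ outside $\Omega$, because $|u|\le\varepsilon$ there. Hence $\nabla_{xy}w\cdot\nabla_{xy}(u-w)\ge0$ on each edge meeting $\Omega$, while $\nabla_{xy}w=0$ on all other edges. Since $|\alpha|^p+|\beta|^p\le|\alpha+\beta|^p$ for $\alpha\beta\ge0$, summation gives
\begin{equation}\label{eq:split}
\E(w)+\E(u-w)\le\E(u).
\end{equation}

Let $a=\|u\one_\Omega\|_q$ and $b=\|u\one_{\Omega^c}\|_q$, so that $a^q+b^q=1$. We have $\|w\|_q\le a\le1$ and $a-\|w\|_q\le\|u\one_\Omega-w\|_q=\varepsilon|\Omega|^{1/q}$. As $s^p$ is $p$-Lipschitz on $[0,1]$,
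\[
a^q\le a^p\le\|w\|_q^p+p\,\varepsilon|\Omega|^{1/q}.
\]
Since $0\in\Omega$, we have $b^q\le1-c^q$. Since $w=0$ on $\Omega^c$, it follows that
\[
b^q=b^{q-p}\,b^p\le\theta\|u-w\|_q^p .
\]
Adding the last two estimates and applying \eqref{eq:best} to $w$ and $u-w$, we get
\[
S\le\E(w)+\theta\,\E(u-w)+pS\,\varepsilon|\Omega|^{1/q}.
\]
Together with \eqref{eq:split}, this is \eqref{eq:key}.
\end{proof}

\section{Proof for Theorem \ref{thm:main} and Theorem \ref{thm:cayley}}

It remains to choose the translations and to count the vertices of $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sob}, there is $M$ with $\sum|u_n|^{p^*}\le M$ for all $n$. Then
\[
1=\sum|u_n|^q\le M\|u_n\|_\infty^{q-p^*}.
\]
Choosing $i_n$ to be a maximum point of $|u_n|$, we have $|v_n(0)|\ge c:=M^{-1/(q-p^*)}$.

Fix $\varepsilon\in(0,c)$ and apply Lemma \ref{lem:key} to $v_n$. The set $\Omega$ has at most $R:=M\varepsilon^{-p^*}$ vertices. It is connected and contains $0$, so $\Omega\subset B_R$ and $w\in X_R$. Therefore, with the distance taken in $D^{1,p}$,
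\begin{equation}\label{eq:dist}
(1-\theta)\dist(v_n,X_R)^p\le\E(v_n)-S+pSM^{1/q}\varepsilon^{1-p^*/q}.
\end{equation}
Here $R$ does not depend on $n$, and $\theta$ depends on neither $n$ nor $\varepsilon$. We have $\E(v_n)\to S$, and the last term is arbitrarily small for small $\varepsilon$ because $q>p^*$. By the Fact in Section 2, a subsequence of $\{v_n\}$ converges in $D^{1,p}(\Z^N)$ to some $v$. By continuity, $\|v\|_q=1$ and $\E(v)=S$.
\end{proof}

\begin{rem*}
Suppose that $\|u\|_q=1$, $\E(u)\le2S$ and $|u|$ is largest at $0$. Then $M$, $c$ and $\theta$ can be chosen to depend only on $N,p,q$. Taking $\varepsilon=(M/R)^{1/p^*}$ in \eqref{eq:dist}, we obtain
\begin{equation}\label{eq:rate}
\dist(u,X_R)^p\le C\left(\E(u)-S+R^{\frac1q-\frac1{p^*}}\right)
\end{equation}
for all $R>Mc^{-p^*}$, with $C=C(N,p,q)$.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{thm:cayley}]
Under the growth assumption, \eqref{eq:sob} holds on $\Gamma$ with $p^*=\frac{Dp}{D-p}$, see \cite[Theorem 4.18]{W} and \cite[Theorem 3.6]{HM}. Apart from \eqref{eq:sob}, the proofs above use only that balls are finite and that any vertex can be moved to the origin by a graph automorphism. Both hold on $\Gamma$, with the identity as origin and left multiplications as automorphisms.
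\end{proof}

\section{Proof for Theorem \ref{thm:hls}}

For a nonlocal operator we cut along a wide shell of small mass instead of a level set. We use Young's inequality
\[
\|h*f\|_t\le\|h\|_m\|f\|_r,\qquad m,r,t\ge1,\quad \tfrac1m+\tfrac1r=1+\tfrac1t .
\]

\begin{proof}[Proof of Theorem \ref{thm:hls}]
Define $m$ by $\frac1m=1+\frac1t-\frac1r$. The assumptions give $0<\frac1m<\frac\lambda N<1$. Hence $r<t$, $k\in\ell^m$ and $0<K<\infty$. For $\rho>r$ close to $r$, the exponent $\mu$ given by $\frac1\mu=1+\frac1t-\frac1\rho$ still satisfies $\frac1\mu<\frac\lambda N$. So $k\in\ell^\mu$ and
\[
\|k*f_n\|_t\le\|k\|_\mu\|f_n\|_\rho\le\|k\|_\mu\|f_n\|_\infty^{1-r/\rho}.
\]
Thus $c:=\inf_n\|f_n\|_\infty>0$, and there are translates $v_n$ of $f_n$ with $|v_n(0)|\ge c$. Put $\theta:=(1-c^r)^{t/r-1}<1$.

Fix an integer $L\ge1$ and let $k_L=k\one_{B_L}$. Since $|k_L*\phi|\le k*|\phi|$, we have $\|k_L*\phi\|_t\le K\|\phi\|_r$ for all $\phi\in\ell^r$. One of the $L$ disjoint shells $B_{2(j+1)L}\setminus B_{2jL}$, $0\le j<L$, carries at most $1/L$ of the sum $\sum|v_n|^r=1$. Let $\phi$ and $\psi$ be the restrictions of $v_n$ to $B_{2jL}$ and to the complement of $B_{2(j+1)L}$, for this $j$. Then $k_L*\phi$ is supported in $B_{(2j+1)L}$ and $k_L*\psi$ vanishes there. Hence
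\[
\|k*v_n\|_t\le K\left(\|\phi\|_r^t+\|\psi\|_r^t\right)^{1/t}+\eta_L,
\qquad \eta_L:=\|k-k_L\|_m+KL^{-1/r}.
\]
Since $\|\psi\|_r^r\le1-c^r$,
\[
\|\phi\|_r^t+\|\psi\|_r^t\le\|\phi\|_r^r+\theta\|\psi\|_r^r\le1-(1-\theta)\|\psi\|_r^r .
\]
Now use $(1-z)^{1/t}\le1-z/t$ for $z\in[0,1]$, and note that $v_n-\psi\in X_{2L^2}$. With the distance taken in $\ell^r$, we get
\[
\frac{K(1-\theta)}{t}\dist(v_n,X_{2L^2})^r\le K-\|k*v_n\|_t+\eta_L .
\]
As $\eta_L\to0$ for $L\to\infty$, the Fact in Section 2 yields a subsequence of $\{v_n\}$ converging in $\ell^r$ to some $f$. By continuity, $\|f\|_r=1$ and $\|k*f\|_t=K$.

Finally, $g:=K^{1-t}|k*f|^{t-1}\sign(k*f)$ satisfies $\|g\|_s=1$ and $\sum g\cdot(k*f)=K$. By H\"older's inequality, no normalized pair gives a larger value.
\end{proof}

\end{document}
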